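\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Homogeneous Bent Functions of Linear Degree and Bounds on the Maximal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bent function is homogeneous if all monomials of its algebraic normal form have the same degree. The Boolean examples in the literature have degree at most three. Let $D(n)$ be the largest degree of a homogeneous Boolean bent function in $n$ variables, where $n$ is even. We prove that $D(n)$ grows linearly in $n$. For every prime $p$, every $d=p^{s}+1$ with $s\geq 1$ and every even $n\geq 2^{17}d$, we construct a vectorial bent function from $\F_p^n$ to $\F_{p^{n/2}}$ whose component functions are all homogeneous and multilinear of degree $d$. The main step is to glue polynomials defined on small closed sets of a sparse hypergraph. For $n\geq 2^{17}d$, we also characterize the degrees $d$ of multilinear homogeneous bent functions having an affine derivative. In the other direction, we improve the upper bound $n/4+O(\sqrt n)$ on $D(n)$. Altogether, $2^{-18}n<D(n)\leq \delta n+O(\sqrt n)$, where $\delta=0.1870\ldots$.
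\end{abstract}

\section{Introduction}
Bent functions, which go back to Rothaus \cite{Ro}, are the Boolean functions with a flat Walsh spectrum. A Boolean function is called homogeneous if its algebraic normal form contains monomials of one degree only. Qu, Seberry and Pieprzyk \cite{QSP} started the study of homogeneous bent functions and found cubic examples in six variables. By \cite{SXP,CRB}, cubic examples exist in every even dimension $n\geq 6$. Further cubic families are given in \cite{PP} and, very recently, in \cite{dP}.

For even $n$, let $D(n)$ denote the largest degree of a homogeneous Boolean bent function in $n$ variables. Two questions about this quantity have remained open.

\textbf{Question 1} (see \cite{PP,CDJ}): Is there a homogeneous bent function of degree greater than three?

\textbf{Question 2} (see \cite{MZYC,To}): How large can the degree of a homogeneous bent function in $n$ variables be? In particular, what is the order of growth of $D(n)$?

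For Question 1, Meng, Zhang, Yang and Cui \cite{MZYC} conjectured that every degree $d\geq 2$ occurs in all large even dimensions. For Question 2, Rothaus' bound gives $D(n)\leq \frac n2$ when $n\geq 4$, and \cite{XSPC} excludes equality when $n\geq 8$. In \cite{MZYC}, the degrees $\frac n2-k$ and above are excluded as soon as $n$ passes an explicit threshold depending on $k$. This threshold amounts to $D(n)\leq \frac n4+O(\sqrt n)$. Related nonexistence results, also for $p$-ary functions, were derived from MacWilliams duality in \cite{HLL1,HLL2}. For odd $p$, there is no homogeneous cubic bent function by \cite{MOS}. Thus the known range for $D(n)$ runs from the constant $3$ to about $\frac n4$.

We show that $D(n)=\Theta(n)$. Our results are the following.
\begin{itemize}
\item For every prime $p$, every $d=p^s+1$ with $s\geq1$ and every even $n\geq 2^{17}d$, there is a vectorial bent function $F:\F_p^n\rightarrow\F_{p^{n/2}}$ all of whose components are homogeneous of degree $d$. This answers Question 1. It also proves the conjecture of \cite{MZYC} for the degrees $2^s+1$, with a number of variables that is optimal up to a constant factor.
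\item For even $n\geq 2^{17}d$, a homogeneous Boolean bent function of degree $d\geq2$ with an affine derivative exists if and only if $d-1$ is a power of $2$. The analogous statement holds for multilinear functions over $\F_p$.
\item We prove $2^{-18}n<D(n)\leq\delta n+O(\sqrt n)$ with $\delta=0.1870\ldots$. This determines the order of growth asked for in Question 2. We do not determine the best constant.
\end{itemize}

As in the cubic constructions of \cite{SXP,dP}, we write a Maiorana--McFarland function in suitable coordinates. The idea of choosing its free additive term so as to cancel the unwanted monomials is explicit in \cite[Theorem III.2]{dP}. The new ingredient is a proof that the cancellation can be carried out in degrees proportional to $n$. The proof works with closures of small sets in a sparse hypergraph, a device that we borrow from lower bounds in proof complexity \cite{AR,BGMT}.

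Section II fixes the notation and recalls some standard facts. Section III contains the gluing argument, the construction and the characterization of the degrees. Section IV proves the upper bound, and Section V concludes the paper.

\section{Preliminaries}
The following notation is used throughout.
\begin{itemize}
\item $p$ is a prime, $\zeta_p=e^{2\pi\sqrt{-1}/p}$, and $\Tr$ is the trace from $\F_{p^m}$ to $\F_p$.
\item $[n]=\{1,\dots,n\}$, $e_1,\dots,e_n$ is the standard basis of $\F_p^n$, and $wt(x)$ is the Hamming weight of $x$.
\item For a finite set $T$, $\F_p[T]$ is the polynomial ring over $\F_p$ in the variables $y_j$, $j\in T$.
\item For a polynomial $G$ and a set $T$, $G|_T$ is obtained by setting $y_j=0$ for all $j\notin T$.
\item $t$ is an additional variable, and $\deg_t$ is the degree in $t$.
\item A polynomial is \emph{multilinear} if it has degree at most one in each variable.
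\end{itemize}
Identities between polynomials are formal. We use $x^p=x$ only when we explicitly pass to functions.

\subsection{Homogeneous bent functions}
A function $f:\F_p^n\rightarrow\F_p$ is \emph{bent} if its Walsh transform
\begin{equation*}
W_f(a)=\sum_{x\in\F_p^n}\zeta_p^{f(x)-a\cdot x}
\end{equation*}
has absolute value $p^{n/2}$ for all $a\in\F_p^n$. For a bent function, every derivative $D_uf(x)=f(x+u)-f(x)$ with $u\neq0$ is balanced \cite{KSW}. We say that $f$ \emph{has an affine derivative} if $D_uf$ is affine for some $u\neq0$. A function $F:\F_p^n\rightarrow\F_{p^m}$ is \emph{vectorial bent} if all its components $F_c=\Tr(cF)$, $c\in\F_{p^m}^*$, are bent.

The \emph{algebraic normal form} of $f$ is the unique polynomial representing $f$ that has degree at most $p-1$ in each variable. We call $f$ \emph{$d$-homogeneous} if this polynomial is nonzero and homogeneous of degree $d$, and \emph{multilinear} if this polynomial is multilinear. A multilinear polynomial is the algebraic normal form of the function it represents. Every Boolean function is multilinear.

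Let $n=2m$, and let $\sigma,\tau:\F_p^n\rightarrow\F_{p^m}$ be linear maps for which $x\mapsto(\sigma(x),\tau(x))$ is bijective. For any $c\in\F_{p^m}^*$ and any $g:\F_{p^m}\rightarrow\F_p$, the Maiorana--McFarland function
\begin{equation}\label{MM}
f(x)=\Tr\big(c\,\sigma(x)\tau(x)\big)+g(\tau(x))
\end{equation}
is bent (see \cite{KSW,Ny}). Indeed, in each Walsh sum the summation over $\sigma(x)$ leaves exactly one value of $\tau(x)$, with the factor $p^m$.

\subsection{Hypergraphs}
A \emph{hypergraph} consists of a finite set $V$ of vertices and a finite family of edges $N_i\subseteq V$, $i\in I$, each having at least two vertices. Let $P_i\in\F_p^V$ be the indicator vector of $N_i$. The \emph{incidence matrix} $H$ has the columns $P_i$, $i\in I$. For $T\subseteq V$, put $I(T)=\{i\in I:N_i\subseteq T\}$.

\begin{definition}
Let $(V,(N_i)_{i\in I})$ be a hypergraph.
\begin{itemize}
\item A set $T\subseteq V$ is closed if it contains every edge that it meets in at least two vertices. Intersections of closed sets are closed, so every $S\subseteq V$ lies in a smallest closed set $\cl(S)$.
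\item A set $J\subseteq I$ is peelable if every nonempty $J'\subseteq J$ contains an index $i$ such that two vertices of $N_i$ lie in no edge $N_k$ with $k\in J'\setminus\{i\}$.
\item The hypergraph is $d$-sparse if $I(\cl(S))$ is peelable for every $S\subseteq V$ with $|S|\leq d$.
\end{itemize}
\end{definition}

If $J$ is peelable, then the vectors $P_i$, $i\in J$, are linearly independent. To see this, apply the definition to the support of a linear relation.

\subsection{Standard estimates}
Let $h(z)=-z\log_2z-(1-z)\log_2(1-z)$. We need three well-known inequalities.
\begin{itemize}
\item For $0<z\leq\frac12$, at most $2^{nh(z)}$ vectors of $\F_2^n$ have weight at most $zn$.
\item If $X$ is binomial with parameters $n$ and $z$, then $\Pr(X\geq zn+\lambda\sqrt n)\leq e^{-2\lambda^2}$ for $\lambda>0$ \cite{Ho}.
\item A graph with $v$ vertices and $w$ edges has an independent set of size at least $\frac{v^2}{2w+v}$ (Tur\'an's theorem, see \cite{AS}).
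\end{itemize}

\section{Homogeneous bent functions of linear degree}
Let $q=p^s$ with $s\geq1$. As a function on $\F_p^n$, the quadratic part of Eq. \eqref{MM} can be written as $\sum_i x_i^qL_i$, where the $L_i$ are linear forms depending only on $\tau(x)$. This polynomial is homogeneous of degree $q+1$, but it is not multilinear. We will remove its non-multilinear terms by subtracting a polynomial in $\tau(x)$, which does not affect bentness. A small instance of such a cancellation is the identity
\begin{equation*}
x_1^2+(x_1+x_2)(x_1+x_3)=x_1x_2+x_1x_3+x_2x_3
\end{equation*}
over $\F_2$.

The map $\tau$ will come from the incidence matrix of a sparse hypergraph. We first show that suitable hypergraphs exist. The expansion estimate in the proof is the usual first moment computation.

\begin{proposition}\label{P1}
Let $d,m$ be positive integers with $m\geq2^{16}d$. There is a $d$-sparse hypergraph with $2m$ edges, each of size $5$ or $6$, whose incidence matrix has rank $m$ over $\F_p$.
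\end{proposition}

\begin{proof}
Put $\alpha=\frac{19}{6}$. Choose $2m$ subsets of $[m]$ of size $5$ independently and uniformly at random. We claim that, with positive probability,
\begin{equation}\label{exp}
\text{any $k$ of these sets cover more than $\alpha k$ vertices, for all } 1\leq k\leq 6d.
\end{equation}
If this fails for some $k$, then $k$ of the sets lie in a set of size $v=\lfloor\alpha k\rfloor\leq 19d$. The function $(em/z)^z$ is increasing for $0<z\leq m$. Hence the probability of failure for a given $k$ is at most
\begin{equation*}
\binom{2m}{k}\binom mv\Big(\frac vm\Big)^{5k}\leq\Big(\frac{2em}{k}\Big)^k\Big(\frac{em}{\alpha k}\Big)^{\alpha k}\Big(\frac{\alpha k}{m}\Big)^{5k}
=\Big(2\alpha e^{1+\alpha}\Big(\frac{\alpha k}{m}\Big)^{5/6}\Big)^k.
\end{equation*}
We have $2\alpha e^{1+\alpha}<409$ and $(\alpha k/m)^{5/6}\leq(19/2^{16})^{5/6}<\frac1{880}$. So this probability is less than $2^{-k}$, and the claim follows by summing over $k$.

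Fix $2m$ sets satisfying \eqref{exp}, and call the elements of $[m]$ the \emph{old} vertices. The incidence matrix has some rank $r\leq m$. Choose $m-r$ distinct indices $i$ for which the row vectors $e_i$ extend its row space to a space of dimension $m$. For each such $i$, create a \emph{new} vertex and put it in the $i$-th edge only. The resulting incidence matrix has rank $m$.

It remains to check that this hypergraph is $d$-sparse. Let $|S|\leq d$. Starting from $S$, repeatedly take an unused edge that meets the current set in at least two vertices, and add its vertices to the set. The process stops at $\cl(S)$, and the edges used are exactly those indexed by $I(\cl(S))$.

Just before an edge is used, its new vertex (if it has one) belongs to the current set only if it belongs to $S$. Thus a step adds at most $3$ old vertices, or at most $4$ if the new vertex of the edge is in $S$. After $k$ steps, the current set therefore contains at most $d+3k$ old vertices. For $k=6d$ this number is $19d=\alpha k$, which contradicts \eqref{exp}. Hence $|I(\cl(S))|<6d$.

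Let $J'\subseteq I(\cl(S))$ with $|J'|=k\geq1$, and let $u$ be the number of old vertices lying in exactly one edge indexed by $J'$. These edges cover at most $u+\frac{5k-u}{2}$ old vertices. By \eqref{exp}, this number exceeds $3k$, so $u>k$. Thus one of the $k$ edges contains two of these $u$ vertices, and $I(\cl(S))$ is peelable.
\end{proof}

For a hypergraph and a set $T\subseteq V$, define the vector space
\begin{equation*}
M(T)=\{E\in\F_p[T]:\deg_tE(y+tP_i)\leq1\text{ for all }i\in I(T)\}.
\end{equation*}
Each homogeneous part of an element of $M(T)$ again lies in $M(T)$. The next proposition says that, in a peelable hypergraph, compatible elements of the spaces $M(B)$ on closed sets $B$ have a common extension.

\begin{proposition}\label{P2}
Let $(V,(N_i)_{i\in I})$ be a hypergraph with $I$ peelable, and let $\mathcal B$ be any family of closed sets. Suppose $E\in\F_p[V]$ satisfies $E|_B\in M(B)$ for all $B\in\mathcal B$. Then there is $\widetilde E\in M(V)$ with $\widetilde E|_B=E|_B$ for all $B\in\mathcal B$. If $E$ is homogeneous of degree $d$, then $\widetilde E$ can be chosen homogeneous of degree $d$.
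\end{proposition}

\begin{proof}
The last statement follows from the first by taking the homogeneous part of degree $d$. We prove the first by induction on $|I|$. If $I=\emptyset$, take $\widetilde E=E$.

Otherwise, choose an edge $N_i$ containing two vertices $a,b$ that lie in no other edge. Consider the hypergraph with vertex set $V'=V\setminus\{a,b\}$ and edges $N_k$, $k\neq i$, and denote its spaces by $M'(\cdot)$. Its index set is peelable. For $B\in\mathcal B$, the set $B'=B\cap V'$ is closed in it. Let $\Lambda=\{1\}\cup\{y_a^j,y_b^j:j\geq1\}$, and write
\begin{equation*}
E\equiv\sum_{\mu\in\Lambda}\mu E_\mu\pmod{y_ay_b},\qquad E_\mu\in\F_p[V'].
\end{equation*}

Fix $\mu\in\Lambda$, and let $B\in\mathcal B$ satisfy $\mu|_B\neq0$. View $E|_B$ as a polynomial in $y_a,y_b$ with coefficients in $\F_p[B']$. The coefficient of $\mu$ is $E_\mu|_{B'}$. For $k\neq i$, the substitution $y\mapsto y+tP_k$ fixes $y_a$ and $y_b$. Hence $E|_B\in M(B)$ implies $E_\mu|_{B'}\in M'(B')$. By induction, there is $\widetilde E_\mu\in M'(V')$ such that
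\begin{equation}\label{agree}
\widetilde E_\mu|_{B'}=E_\mu|_{B'}\quad\text{for all }B\in\mathcal B\text{ with }\mu|_B\neq0.
\end{equation}
We take $\widetilde E_\mu=0$ when $E_\mu=0$. Then $Q=\sum_\mu\mu\widetilde E_\mu$ is a polynomial, and $\deg_tQ(y+tP_k)\leq1$ for all $k\neq i$.

Now interpolate linearly in the direction $P_i$ between the hyperplanes $y_a=0$ and $y_b=0$. That is, put
\begin{equation}\label{interp}
\widetilde E(y)=\frac{y_a\,Q(y-y_bP_i)-y_b\,Q(y-y_aP_i)}{y_a-y_b}.
\end{equation}
The numerator vanishes when $y_a=y_b$, so $\widetilde E$ is a polynomial. We check that $\widetilde E\in M(V)$.
\begin{itemize}
\item The substitution $y\mapsto y+tP_i$ fixes $y-y_aP_i$, $y-y_bP_i$ and $y_a-y_b$. By Eq. \eqref{interp}, $\deg_t\widetilde E(y+tP_i)\leq1$.
\item For $k\neq i$, the substitution $y\mapsto y+tP_k$ fixes $y_a$ and $y_b$. Since $\deg_tQ(y+tP_k)\leq1$, Eq. \eqref{interp} gives $\deg_t\widetilde E(y+tP_k)\leq1$.
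\end{itemize}

By Eq. \eqref{interp}, $\widetilde E$ and $Q$ agree when $y_a=0$ and when $y_b=0$. Therefore
\begin{equation*}
\widetilde E-E=\sum_{\mu\in\Lambda}\mu(\widetilde E_\mu-E_\mu)+y_ay_bZ
\end{equation*}
for some $Z\in\F_p[V]$. Let $B\in\mathcal B$. By Eq. \eqref{agree}, $(\widetilde E-E)|_B=(y_ay_bZ)|_B$. This is zero if $\{a,b\}\not\subseteq B$. If $\{a,b\}\subseteq B$, then $N_i\subseteq B$ because $B$ is closed. In that case $\widetilde E|_B$ and $E|_B$ both lie in $M(B)$, so
\begin{equation*}
\deg_t\Big((y_a+t)(y_b+t)\,(Z|_B)(y+tP_i)\Big)\leq1.
\end{equation*}
This forces $Z|_B=0$. Hence $\widetilde E|_B=E|_B$ in both cases.
\end{proof}

We can now carry out the cancellation described at the beginning of the section.

\begin{theorem}\label{T1}
Let $q=p^s$ with $s\geq1$, and let $d=q+1$. Let $H$ be the incidence matrix of a $d$-sparse hypergraph $(V,(N_i)_{i\in[n]})$. For any linear forms $L_1,\dots,L_n\in\F_p[V]$, there is $G\in\F_p[V]$, homogeneous of degree $d$, such that
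\begin{equation}\label{fdef}
f(x)=\sum_{i=1}^nx_i^qL_i(Hx)-G(Hx)
\end{equation}
is a multilinear polynomial in $x_1,\dots,x_n$.
\end{theorem}

\begin{proof}
For $G\in\F_p[V]$ homogeneous of degree $d$ (possibly zero) and $k\in[n]$, define
\begin{equation*}
R_k(G)=G(y+tP_k)-t^qL_k(y+tP_k).
\end{equation*}
This polynomial is homogeneous of degree $d$ in $(y,t)$. Since $(x_k+t)^q=x_k^q+t^q$, the polynomial in Eq. \eqref{fdef} satisfies
\begin{equation*}
f(x+te_k)=\sum_{i=1}^nx_i^qL_i(Hx+tP_k)-R_k(G)(Hx,t).
\end{equation*}
The sum on the right has degree at most one in $t$. So it is enough to find $G$ with
\begin{equation}\label{goal}
\deg_tR_k(G)\leq1\quad\text{for all }k\in[n].
\end{equation}

Call $G$ \emph{admissible on} $T\subseteq V$ if $\deg_t(R_k(G)|_T)\leq1$ for all $k\in I(T)$. As $P_k$ is supported in $T$ for $k\in I(T)$, this property depends only on $G|_T$. It passes to subsets of $T$. Moreover, if $G$ is admissible on $T$, then $G'$ is admissible on $T$ if and only if $(G'-G)|_T\in M(T)$. Let
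\begin{equation*}
\mathcal C=\{\cl(S):S\subseteq V,\ |S|\leq d\}.
\end{equation*}

\emph{Step 1: Each $T\in\mathcal C$ has an admissible polynomial.} The set $I(T)$ is peelable, so the vectors $P_i$, $i\in I(T)$, are linearly independent. Choose linear forms $\ell_i\in\F_p[T]$, $i\in I(T)$, with $\ell_i(P_i)=1$ and $\ell_i(P_k)=0$ for $k\in I(T)\setminus\{i\}$. Put
\begin{equation*}
G_T=\sum_{i\in I(T)}\ell_i^q\cdot L_i|_T.
\end{equation*}
For $k\in I(T)$, we have
\begin{equation*}
R_k(G_T)|_T=\sum_{i\in I(T)}\ell_i(y)^q\,(L_i|_T)(y+tP_k),
\end{equation*}
which has degree at most one in $t$. Thus $G_T$ is admissible on $T$.

\emph{Step 2: One polynomial is admissible on all members of $\mathcal C$.} List these members as $T_1,T_2,\dots$ in order of nondecreasing size. Put $G^{(0)}=0$, and suppose that $G^{(j-1)}$ is homogeneous of degree $d$ and admissible on $T_1,\dots,T_{j-1}$. Write $T=T_j$, and set
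\begin{equation*}
\mathcal B=\{B\in\mathcal C:B\subsetneq T\},\qquad E=G^{(j-1)}|_T-G_T.
\end{equation*}
Every $B\in\mathcal B$ comes before $T$ in the list. Hence both $G^{(j-1)}$ and $G_T$ are admissible on $B$, and $E|_B\in M(B)$. Apply Proposition \ref{P2} to the hypergraph $(T,(N_i)_{i\in I(T)})$. We obtain $\widetilde E\in M(T)$, homogeneous of degree $d$, with $\widetilde E|_B=E|_B$ for all $B\in\mathcal B$. Define
\begin{equation*}
G^{(j)}=G^{(j-1)}+\widetilde E-E.
\end{equation*}
Then $G^{(j)}|_T=G_T+\widetilde E$, so $G^{(j)}$ is admissible on $T$.

Consider a monomial occurring in $\widetilde E-E$, and let $S\subseteq T$ be the set of indices of its variables. Then $|S|\leq d$, so $\cl(S)\in\mathcal C$ and $\cl(S)\subseteq T$. Since $\widetilde E-E$ restricts to zero on every member of $\mathcal B$, we must have $\cl(S)=T$. For $l<j$, the closed set $T_l$ does not contain $T$, and so it does not contain $S$. Therefore $G^{(j)}|_{T_l}=G^{(j-1)}|_{T_l}$, and $G^{(j)}$ is admissible on $T_1,\dots,T_j$. Let $G$ be the polynomial obtained at the end of the list.

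\emph{Step 3: $G$ satisfies \eqref{goal}.} Suppose that some $R_k(G)$ contains a monomial $t^j\nu(y)$ with $j\geq2$. Then $\nu$ involves at most $d-2$ variables. Let $S$ consist of their indices together with two vertices of $N_k$, and put $T=\cl(S)$. Then $T\in\mathcal C$ and $N_k\subseteq T$. The monomial $t^j\nu(y)$ still occurs in $R_k(G)|_T$, which contradicts the admissibility of $G$ on $T$.
\end{proof}

Combining Proposition \ref{P1} and Theorem \ref{T1} gives our main construction. Its case $p=2$, $s\geq2$ answers Question 1.

\begin{theorem}\label{T2}
Let $d=p^s+1$ with $s\geq1$, and let $n=2m\geq2^{17}d$. There is a vectorial bent function $F:\F_p^n\rightarrow\F_{p^m}$ such that every component $F_c$, $c\in\F_{p^m}^*$, is multilinear and $d$-homogeneous, and has an affine derivative.
\end{theorem}

\begin{proof}
Put $q=p^s$, and let $H$ be the incidence matrix of a hypergraph given by Proposition \ref{P1}. As $H$ has rank $m$, there is a linear map $\tau':\F_p^V\rightarrow\F_{p^m}$ that is bijective on the column space of $H$. Put $\tau(x)=\tau'(Hx)$. Then $\ker\tau=\ker H$, and $Hx$ is a function of $\tau(x)$. Choose a linear map $\sigma:\F_p^n\rightarrow\F_{p^m}$ that is bijective on $\ker H$. Then $x\mapsto(\sigma(x),\tau(x))$ is bijective.

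Fix a basis $\omega_1,\dots,\omega_m$ of $\F_{p^m}$ over $\F_p$, and define linear forms $L_{i,k}\in\F_p[V]$ by
\begin{equation*}
\sigma(e_i)\tau'(y)=\sum_{k=1}^mL_{i,k}(y)\,\omega_k,\qquad i\in[n].
\end{equation*}
By Theorem \ref{T1}, for each $k\in[m]$ there is $G_k$ such that
\begin{equation*}
f_k(x)=\sum_{i=1}^nx_i^qL_{i,k}(Hx)-G_k(Hx)
\end{equation*}
is multilinear and homogeneous of degree $d$. Let $F=\sum_kf_k\omega_k$. Since $x_i^q=x_i$ on $\F_p$, the function $F$ satisfies
\begin{equation*}
F(x)=\sigma(x)\tau(x)-\sum_{k=1}^mG_k(Hx)\,\omega_k,\qquad x\in\F_p^n.
\end{equation*}
The last sum depends only on $\tau(x)$. Hence each $F_c$ has the form \eqref{MM} and is bent.

On the other hand, $F_c$ is represented by the multilinear polynomial $\sum_k\Tr(c\omega_k)f_k$, which is therefore its algebraic normal form. This polynomial is homogeneous of degree $d$, and it is nonzero because $F_c$ is bent. Finally, for $0\neq u\in\ker H$, the derivative $D_uF_c(x)=\Tr(c\,\sigma(u)\tau(x))$ is linear.
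\end{proof}

The same hypergraph yields many such functions. Their number is doubly exponential in $n$ when $d$ is proportional to $n$.

\begin{corollary}\label{C1}
Let $d$ and $n$ be as in Theorem \ref{T2}. The number of $d$-homogeneous bent functions on $\F_p^n$ is at least $p^{\binom{\lfloor n/122\rfloor}{d}}$.
\end{corollary}

\begin{proof}
Use the notation of the previous proof. At least $m$ vertices lie in some edge, since $H$ has rank $m$. Join two of these vertices if they lie in a common edge. The resulting graph has at most $15\cdot2m=30m$ edges. By Tur\'an's theorem, it has an independent set $J$ with $|J|\geq\frac m{61}=\frac n{122}$.

The linear forms $(Hx)_j$, $j\in J$, are nonzero and involve pairwise disjoint sets of variables. So the $\binom{|J|}{d}$ products of $d$ distinct such forms are linearly independent, multilinear and homogeneous of degree $d$. Each product is a function of $\tau(x)$. Adding any linear combination of them to $F_1$ gives a $d$-homogeneous function of the form \eqref{MM}.
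\end{proof}

The next theorem shows that the restriction on $d$ in Theorem \ref{T2} is unavoidable for multilinear functions with an affine derivative.

\begin{theorem}\label{T3}
Let $d\geq2$, and let $n\geq2^{17}d$ be even. Then the following conditions are equivalent.

(i) Some multilinear $d$-homogeneous bent function on $\F_p^n$ has an affine derivative.

(ii) $d=p^s+1$ for some integer $s\geq0$.
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$: For $s=0$, take $\sum_{i=1}^{n/2}x_ix_{n/2+i}$. For $s\geq1$, apply Theorem \ref{T2}.

$(i)\Rightarrow(ii)$: Identify the function $f$ with its algebraic normal form, and let $D_uf$ be affine with $u\neq0$. Write $f(x+tu)=\sum_{k=0}^dt^kf^{(k)}(x)$, where $f^{(k)}$ is multilinear and homogeneous of degree $d-k$, or zero. The algebraic normal form of $D_uf$ is $\sum_{k\geq1}f^{(k)}$. Since $D_uf$ is affine and balanced, $f^{(k)}=0$ for $1\leq k\leq d-2$, and the linear form $\ell=f^{(d-1)}$ is nonzero. Thus
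\begin{equation*}
f(x+tu)=f(x)+t^{d-1}\ell(x)+t^df(u).
\end{equation*}
Expand $f(x+(t+t')u)=f((x+tu)+t'u)$ in both ways, and compare the terms of degree one in $x$. This gives
\begin{equation*}
(t+t')^{d-1}\ell(x)=(t^{d-1}+t'^{\,d-1})\ell(x).
\end{equation*}
Hence $p$ divides $\binom{d-1}{k}$ for all $0<k<d-1$. By Lucas' theorem, $d-1$ is a power of $p$.
\end{proof}

\begin{remark}
The implication $(i)\Rightarrow(ii)$ holds for every $n$. In particular, a homogeneous Boolean bent function of degree $4$, $6$, $7$ or $8$ cannot have an affine derivative. We do not settle existence for degrees that are not of the form $p^s+1$.
\end{remark}

\section{An upper bound on the degree of homogeneous bent functions}
In this section $p=2$. A $d$-homogeneous Boolean function vanishes at all points of weight less than $d$. We therefore bound the radius of a Hamming ball on which a bent function can be constant, which is also the approach of \cite{MZYC,HLL1}. We test the function against the square of a polynomial of low degree, as in the first linear programming bound for codes \cite{MRRW} and its Fourier-analytic proof \cite{NS}.

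Let $\beta=0.11002\ldots$ be the solution of $h(\beta)=\frac12$ in $(0,\frac12)$, and put
\begin{equation*}
\delta=\frac12-\sqrt{\beta(1-\beta)}=0.1870\ldots.
\end{equation*}

\begin{theorem}\label{T4}
Let $n\geq744$ be even, and put $\rho=\beta-\frac3{\sqrt n}$. If a Boolean bent function $f$ on $\F_2^n$ is constant on $\{x\in\F_2^n:wt(x)<d\}$, then
\begin{equation*}
d<\Big(\frac12-\sqrt{\rho(1-\rho)}\Big)n+\sqrt n=\delta n+O(\sqrt n).
\end{equation*}
\end{theorem}

\begin{proof}
The assumption on $n$ gives $\rho>0$. Put $\theta=\frac12-\sqrt{\rho(1-\rho)}$, and suppose that $d\geq\theta n+\sqrt n$. Replacing $f$ by $f+1$ if necessary, we may assume that $f(x)=0$ for $wt(x)<d$. Let $\mathbb E$ denote the average over $x\in\F_2^n$, and define
\begin{equation*}
\psi(x)=\prod_{i=1}^n\Big(\sqrt{1-\rho}+(-1)^{x_i}\sqrt\rho\Big)=\sum_{a\in\F_2^n}c_a(-1)^{a\cdot x},
\qquad c_a^2=\rho^{wt(a)}(1-\rho)^{n-wt(a)},
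\end{equation*}
where $c_a>0$. Then $2^{-n}\psi(x)^2$ is the probability distribution in which the coordinates $x_i$ are independent and equal to $1$ with probability $\theta$. By Hoeffding's inequality, it gives mass at most $e^{-2}$ to the points of weight at least $d$. Therefore
\begin{equation}\label{low}
\mathbb E\big[(-1)^f\psi^2\big]\geq1-2e^{-2}>0.7.
\end{equation}

Let $K$ be the set of $a\in\F_2^n$ with $wt(a)\leq\rho n+2\sqrt n=\beta n-\sqrt n$, and put $\psi_1(x)=\sum_{a\in K}c_a(-1)^{a\cdot x}$. By Parseval's identity and Hoeffding's inequality,
\begin{equation*}
\mathbb E[\psi_1^2]\leq\mathbb E[\psi^2]=1,\qquad\mathbb E[(\psi-\psi_1)^2]=\sum_{a\notin K}c_a^2\leq e^{-8}.
\end{equation*}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{trunc}
\mathbb E\big|\psi^2-\psi_1^2\big|\leq2e^{-4}.
\end{equation}
The function $h$ is concave and $h'(\beta)>3$, so $|K|\leq2^{nh(\beta-1/\sqrt n)}\leq2^{n/2-3\sqrt n}$. Since $f$ is bent,
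\begin{equation}\label{up}
\mathbb E\big[(-1)^f\psi_1^2\big]=2^{-n}\sum_{a,a'\in K}c_ac_{a'}W_f(a+a')
\leq2^{-n/2}\Big(\sum_{a\in K}c_a\Big)^2\leq2^{-n/2}|K|\leq2^{-3\sqrt n}.
\end{equation}
By Ineqs. \eqref{trunc} and \eqref{up}, $\mathbb E[(-1)^f\psi^2]\leq2e^{-4}+2^{-3\sqrt n}<0.1$. This contradicts Ineq. \eqref{low}.
\end{proof}

Theorems \ref{T2} and \ref{T4} together give the order of growth in Question 2.

\begin{corollary}\label{C2}
For even $n\geq2$,
\begin{equation*}
2^{-18}n<D(n)\leq\delta n+O(\sqrt n).
\end{equation*}
In particular, $D(n)=\Theta(n)$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem \ref{T4}. If $n<3\cdot2^{17}$, then the quadratic examples give $D(n)\geq2>2^{-18}n$. Otherwise, let $s\geq1$ be the largest integer with $2^s+1\leq2^{-17}n$. Then $2(2^s+1)>2^{s+1}+1>2^{-17}n$. By Theorem \ref{T2}, $D(n)\geq2^s+1>2^{-18}n$.
\end{proof}

\begin{remark}
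For odd $p$ and even $n\geq2^{17}(p+1)$, the same choice of $s$ gives a homogeneous bent function on $\F_p^n$ of degree greater than $2^{-17}n/p$. No function on $\F_p^n$ has degree above $(p-1)n$. So the maximal degree is linear in $n$ for every fixed prime $p$.
\end{remark}

\begin{example}
By Theorem \ref{T2}, homogeneous Boolean bent functions of degree $5$ exist in every even dimension $n\geq655360$. For $n=2^{30}$, each of the degrees $3,5,9,17,\dots,4097$ occurs, while Theorem \ref{T4} excludes all degrees $d\geq0.188\,n$.
\end{example}

\section{Conclusion}
We proved that the largest degree of a homogeneous Boolean bent function in $n$ variables is $\Theta(n)$. For every prime $p$ and every $d=p^s+1$, we obtained homogeneous vectorial bent functions of degree $d$ with output dimension $\frac n2$ in all even dimensions $n\geq2^{17}d$. These degrees are exactly the ones available to multilinear homogeneous bent functions with an affine derivative. We also lowered the leading constant in the upper bound from $\frac14$ to $0.1870\ldots$. The constant $2^{17}$ was not optimized. It would be interesting to narrow the gap between the two constants in Corollary \ref{C2}, and to decide whether every degree $d$ occurs in $O(d)$ variables.

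\end{document}
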